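\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{url}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hM}{\widehat{\mathcal{M}}}

\begin{document}

\title{Lax-integrable symmetry reductions without recursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baran, Krasil'shchik, Morozov and Voj\v{c}\'ak showed that the known recursion operators of the universal hierarchy, rdDym and Pavlov equations do not descend to three of their two-dimensional reductions, nor to the Gibbons--Tsarev equation. We prove that these four reduced equations have no recursion operators at all, apart from scalar ones, and no Hamiltonian or symplectic operators. The operators may have any order and any finite number of pseudopotentials, and their coefficients may lie in an arbitrary covering, of finite or infinite dimension. The proof rests on a necessary condition for second-order hyperbolic equations in the plane with nonzero Laplace invariants: a nonscalar recursion operator forces both families of characteristics to have first integrals in a finite-dimensional covering.
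\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classification~\cite{BKMV14} of symmetry reductions of four Lax-integrable equations in dimension three contains the equations
\begin{gather}
u_yu_{xy}-u_xu_{yy}=e^yu_{xx},\label{e1}\\
u_{yy}=(u_x+x)u_{xy}-u_y(u_{xx}+2),\label{e2}\\
u_{xx}=(x-u_y)u_{xy}+(2y+u_x)u_{yy}-u_y,\label{e3}
\end{gather}
which come from the universal hierarchy, rdDym and Pavlov equations, respectively. Another reduction of the Pavlov equation is the Gibbons--Tsarev equation~\cite{GT}
\begin{equation}\label{e4}
u_{yy}=u_yu_{xx}-u_xu_{xy}-1.
\end{equation}
All four have rational coverings and infinite series of nonlocal conservation laws~\cite{BKMV15,BBKM}. Their nonlocal symmetries contain the Witt algebra~\cite{HKMV17,HKMV18,BBKM}.

The three-dimensional equations have recursion operators~\cite{Mor12,Mor14}. It was checked in~\cite[Section~4]{BKMV15} that these particular operators are not invariant under the symmetries used in the reductions. This leaves open whether the reduced equations have recursion operators of some other origin, for instance one with nonlocal coefficients that sends each generator of the Witt algebra to the next. The absence of higher local symmetries, proved for~\eqref{e4} in~\cite{BBKM}, does not exclude such an operator. To our knowledge the question has not been answered.

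We answer it for the whole class
\begin{equation}\label{class}
u_{yy}+(u_x+\alpha)u_{xy}-(u_y+\beta)u_{xx}=f,
\end{equation}
where $\alpha$, $\beta$ are polynomials in $x,y,u$ and $f$ is a polynomial in $x,y,u,u_x,u_y$. Let $D_x$, $D_y$ be the total derivatives and put
\begin{equation}\label{F}
F(x,y,u,p)=-\bigl(f+(D_y+pD_x)\beta+p\,(D_y+pD_x)\alpha\bigr)
\Big|_{u_x=2p-\alpha,\ u_y=-p^2-\beta}.
\end{equation}

\begin{theorem}\label{main}
Let $F\not\equiv0$. Then in every covering of Equation~\eqref{class}:
\begin{enumerate}
\item[(a)] every recursion operator for symmetries or for cosymmetries is scalar;
\item[(b)] every operator that takes cosymmetries to symmetries, or symmetries to cosymmetries, is trivial. In particular, there are no nontrivial Hamiltonian or symplectic operators.
\end{enumerate}
This applies to Equations~\eqref{e1}--\eqref{e4}.
\end{theorem}

The terms are defined in Section~\ref{sec:def}. In Section~\ref{sec:gen} we derive a general necessary condition for the existence of a recursion operator (Theorem~\ref{crit}). Section~\ref{sec:rec} shows that Equation~\eqref{class} violates it. Part~(b) needs a finer obstruction, which is found in Section~\ref{sec:ham}; the computations for it are collected in the Appendix. In Section~\ref{sec:disc} we show that the hypothesis on $F$ cannot be dropped and describe what remains of a three-dimensional operator after reduction.

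Several tools come from earlier work. Laplace invariants of nonlinear equations are treated in~\cite{AK}. Expansions of recursion operators in formal series belong to the symmetry approach~\cite{MSY}; for its relation to Laplace invariants see~\cite{St}. Proposition~\ref{embed} is close to Tsarev's theorem~\cite{Ts} that a hyperbolic operator has a generalized factorization exactly when a Laplace sequence terminates; see also~\cite{Sh}. In~\cite{HFK} the Laplace sequence is used in the opposite direction, to construct recursion operators. An earlier nonexistence result, for regular recursion operators of multidimensional equations, is due to Zakharov and Konopelchenko~\cite{ZK}.

\section{Coverings and operators}\label{sec:def}

We work over $\CC$. Let $\cF$ be a field of functions on the infinite prolongation of an equation, closed under $D_x$ and $D_y$. By a \emph{covering} we mean any field $\cK\supset\cF$ to which $D_x$ and $D_y$ are extended as commuting derivations. The meromorphic functions on a connected analytic covering in the sense of~\cite{KV}, of any dimension, form such a field. We call $\cK$ \emph{finite-dimensional} if it is a finitely generated field extension of $\cF$. A \emph{constant} is an element killed by $D_x$ and $D_y$.

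Put $\cD=\cK[D_x,D_y]$, and let $L$, $L'$ be scalar operators in total derivatives with coefficients in $\cF$. Following Guthrie~\cite{Gu} and Marvan~\cite{Ma}, an \emph{operator from $L$ to $L'$} in the covering $\cK$ is a system
\begin{equation}\label{guthrie}
\psi=\Delta_0\varphi+e\Omega,\qquad
D_x\Omega=U\Omega+\Delta_1\varphi,\qquad
D_y\Omega=V\Omega+\Delta_2\varphi
\end{equation}
whose compatibility, as well as the equality $L'\psi=0$, follows from $L\varphi=0$. Here $\Omega$ is a finite column of pseudopotentials, $e$, $U$, $V$ are matrices over $\cK$, and the $\Delta_i$ have entries in $\cD$.

We use an equivalent description. Let $\cM_L=\cD/\cD L$, and denote the class of $1$ by $\varphi$. Adding the components of $\Omega$ to a basis of $\cM_L$, we see that an operator is a $\cD$-module $\cN\supset\cM_L$ with $\dim_\cK\cN/\cM_L<\infty$, together with an element $\psi\in\cN$ such that $L'\psi=0$.

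An element $z\in\cN$ is called \emph{trivial} if $\dim_\cK\cD z<\infty$. Such an element obeys a closed linear system of finite type, so its values lie in a fixed finite-dimensional space, whatever $\varphi$ is. The operator is \emph{trivial} if $\psi$ is. For $L'=L$ it is called a \emph{recursion operator}, and it is \emph{scalar} if $\psi-\lambda\varphi$ is trivial for some constant $\lambda\in\cK$.

Let $\ell$ be the linearization of the equation and $\ell^*$ its formal adjoint. Recursion operators for symmetries and cosymmetries correspond to $L=\ell$ and $L=\ell^*$. Hamiltonian operators act from $\ell^*$ to $\ell$, and symplectic ones from $\ell$ to $\ell^*$; see~\cite{KVer}. We impose neither skew-symmetry nor the Jacobi identity.

\begin{remark}
The definition includes local, weakly nonlocal and rational operators. Indeed, write~\eqref{class} as an evolution system for $(u,u_y)$. A matrix of rational pseudodifferential operators in $D_x$ that intertwines the two linear flows gives an element $\psi\in\cK(D_x)\otimes_{\cK[D_x]}\cM_L$ with $L'\psi=0$. The quotient $(\cM_L+\cD\psi)/\cM_L$ is a torsion $\cK[D_x]$-module generated by $\psi$ and $D_y\psi$, so it is finite-dimensional.
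\end{remark}

\section{A necessary condition}\label{sec:gen}

In this section $\cF$ is arbitrary and
\[
L=Z_1Z_2+aZ_1+bZ_2+c,
\]
where $Z_1$, $Z_2$ are independent $\cF$-linear combinations of $D_x$, $D_y$. We write their commutator as $[Z_1,Z_2]=\kappa_1Z_1-\kappa_2Z_2$, that is,
\begin{equation}\label{comm}
Z_2Z_1=(Z_1+\kappa_2)Z_2-\kappa_1Z_1.
\end{equation}

\subsection{Expansion along a characteristic}

One has $L=(Z_1+b)(Z_2+a)-h$ with $h=Z_1(a)+ab-c$. The Laplace sequence starts with $L_0=L$. If $L_n=(Z_1+b_n)(Z_2+a_n)-h_n$ and $h_n\ne0$, then
\[
L_{n+1}=h_n(Z_2+a_n)h_n^{-1}(Z_1+b_n)-h_n.
\]
The elements $\varphi_0=\varphi$ and $\varphi_{n+1}=(Z_2+a_n)\varphi_n$ of $\cM_L$ satisfy
\begin{equation}\label{chain}
L_n\varphi_n=0,\qquad (Z_1+b_n)\varphi_{n+1}=h_n\varphi_n.
\end{equation}
A second sequence arises when $Z_1$ and $Z_2$ are interchanged. We call $L$ \emph{nonterminating} if all the invariants $h_n$ of both sequences are nonzero.

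Let $\cK((Z_1^{-1}))$ be the skew field of formal pseudodifferential operators in $Z_1$, and let $\hM_L=\cK((Z_1^{-1}))\varphi$ be the one-dimensional space over it with basis $\varphi$. Define $N_k\in\cF((Z_1^{-1}))$ for all $k\in\mathbb Z$ by
\begin{equation}\label{N}
N_0=-a+(Z_1+b)^{-1}h,\qquad N_{k+1}=(Z_1+\kappa_2)N_k-\kappa_1Z_1^{k+1}.
\end{equation}
Then $N_k=-(a+k\kappa_1)Z_1^k+{}$terms of lower order. Put
\begin{equation}\label{action}
Z_2\Bigl(\sum_k g_kZ_1^k\varphi\Bigr)=\sum_k\bigl(Z_2(g_k)Z_1^k+g_kN_k\bigr)\varphi.
\end{equation}
By~\eqref{N}, relation~\eqref{comm} holds on $\hM_L$ and $L\varphi=0$. Thus $\hM_L$ is a $\cD$-module and there is a homomorphism $\iota\colon\cM_L\to\hM_L$ with $\iota\varphi=\varphi$.

\begin{proposition}\label{embed}
Let $L$ be nonterminating and $\dim_\cK\cN/\cM_L<\infty$. Then $\iota$ extends to a homomorphism of $\cD$-modules $\cN\to\hM_L$ whose kernel is the set of trivial elements. Every element of its image has the form $P^{-1}Q\varphi$ with $P,Q\in\cK[Z_1]$.
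\end{proposition}

\begin{proof}
The space $\cM_L$ is spanned by the $Z_1^k\varphi$ and the $Z_2^k\varphi$, and hence by the $Z_1^k\varphi$, $k\ge0$, and the $\varphi_n$, $n\geq1$. By~\eqref{chain}, $\iota\varphi_n$ is obtained from $\varphi$ by a fraction of order exactly $-n$. So the images of the spanning elements have distinct orders, and $\iota$ is injective on $\cM_L$.

For $z\in\cN$ choose $P\in\cK[Z_1]$, $P\neq0$, with $Pz\in\cM_L$, and put $\iota z=P^{-1}\iota(Pz)$. Any two nonzero elements of $\cK[Z_1]$ have a nonzero common left multiple. Hence the map is well defined and $\cK[Z_1]$-linear, and its values have the stated form. By~\eqref{comm}, $Z_2P=P'Z_2+P''$ with $P',P''\in\cK[Z_1]$ and $P'\ne0$. Therefore
\[
P'\iota(Z_2z)=\iota(Z_2Pz)-P''\iota z=Z_2P\iota z-P''\iota z=P'Z_2\iota z,
\]
and $\iota$ commutes with $Z_2$.

The kernel is a submodule that meets $\cM_L$ in zero, so it is finite-dimensional. Conversely, a trivial element is killed by a nonzero element of $\cK[Z_1]$ and so lies in the kernel.
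\end{proof}

\subsection{Descent to a finite-dimensional covering}

Call $z\in\cK$ \emph{$Z_i$-finite} if it lies in a finitely generated extension of $\cF$ that is stable under $Z_i$. Such elements form a field $\cK_i$. It contains every $z\in\cK$ such that $Z_iz=\mu z+\nu$ with $\mu,\nu\in\cK_i$.

The field $\cK_i$ is stable under both derivations. For example, if $\cF(z_1,\dots,z_s)$ is stable under $Z_1$, then by~\eqref{comm} so is $\cF(z_1,\dots,z_s,Z_2z_1,\dots,Z_2z_s)$.

\begin{proposition}\label{descent}
Let $\psi$ be an operator, in any covering, from a nonterminating $L$ to $L'=Z_1Z_2+a'Z_1+b'Z_2+c'$. Write $\iota\psi=R\varphi$. Then the coefficients of $R$ lie in a finite-dimensional covering. In particular, they are $Z_1$-finite.
\end{proposition}

\begin{proof}
Let $R=\sum_{k\le m}g_kZ_1^k$. The equation $L'(R\varphi)=0$ means that $Z_2(R\varphi)=N_0'R\varphi$, where $N'_0=-a'+(Z_1+b')^{-1}h'$. By~\eqref{action},
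\begin{equation}\label{triang}
Z_2g_k=(a-a'+k\kappa_1)g_k+\cdots,
\end{equation}
where the dots stand for a finite $\cF$-linear combination of the $Z_1^jg_l$ with $l>k$. By descending induction all the $g_k$ lie in $\cK_2$. Hence the images of all the elements
\begin{equation}\label{vectors}
Z_1^j\varphi,\quad Z_1^j\psi,\qquad j\geq0,
\end{equation}
have coefficients in $\cK_2$.

Now interchange $Z_1$ and $Z_2$. We get a second homomorphism $\iota'$, which expands the elements of $\cN$ in powers of $Z_2$, and $\iota'\psi$ has coefficients in $\cK_1$. By the analogue of~\eqref{action}, so do the images of all the elements~\eqref{vectors}. By Proposition~\ref{embed}, $\iota$ and $\iota'$ have the same kernel. So the same $\cK$-linear relations hold among the images of~\eqref{vectors} in both expansions.

By Proposition~\ref{embed} there is a relation $P\iota\psi=Q\varphi$ with $P,Q\in\cK[Z_1]$ and $P$ monic. If $P$ has the least possible order, the relation is unique. Its coefficients therefore form the unique solution of a linear system over $\cK_2$, and also of a linear system over $\cK_1$. Hence they lie in $\cK_1\cap\cK_2$.

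Adjoin these coefficients and all their $Z_1$-derivatives to $\cF$. The result is a finitely generated extension contained in $\cK_2$. Adjoin next all the $Z_2$-derivatives of its generators. The new extension is again finitely generated. It is stable under $Z_2$ and, by~\eqref{comm}, under $Z_1$, and it contains the coefficients of $R=P^{-1}Q$.
\end{proof}

\begin{theorem}\label{crit}
Suppose that a nonterminating $L$ has a nonscalar recursion operator in some covering. Then a finite-dimensional covering contains functions $r_1$, $r_2$ such that
\[
Z_2r_1=0,\quad Z_1r_1\neq0,\qquad Z_1r_2=0,\quad Z_2r_2\ne0.
\]
\end{theorem}

\begin{proof}
Let $R=gZ_1^m+\cdots$ with $g\neq0$. If $m=0$ and $g$ is a constant, replace $\psi$ by $\psi-g\varphi$. This element is not trivial, so its expansion is nonzero and has negative order. We may thus assume that $m\ne0$ or that $g$ is not a constant.

By Proposition~\ref{descent}, $g$ lies in a finite-dimensional covering, and~\eqref{triang} gives $Z_2g=m\kappa_1g$. If $m=0$, take $r_1=g$. Otherwise adjoin $\rho=g^{-1/m}$. Then $Z_2\rho=-\kappa_1\rho$, which is the compatibility condition of the system $Z_1r_1=\rho$, $Z_2r_1=0$. So $r_1$ can be adjoined as one more nonlocal variable. The function $r_2$ is obtained in the same way from $\iota'\psi$.
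\end{proof}

For equations $u_{xy}=f(x,y,u,u_x,u_y)$, such as the sine-Gordon equation, the conclusion holds with $r_1=x$ and $r_2=y$. It is a real restriction when the characteristics depend on the solution.

\section{Recursion operators of the reduced equations}\label{sec:rec}

Table~\ref{tab} brings Equations~\eqref{e1}--\eqref{e4} to the form~\eqref{class}; the substitution for~\eqref{e1} is taken from~\cite{BKMV15}. In every case $F\not\equiv0$, and we assume this throughout Sections~\ref{sec:rec} and~\ref{sec:ham}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
Equation&Substitution&$\alpha$&$\beta$&$f$&$F$\\\hline
\eqref{e1}&$x\leftrightarrow y$, then $u\mapsto-e^xu$&$u$&$0$&$u_xu_y$&$p^3$\\
\eqref{e2}&$u\mapsto-u$&$-x$&$0$&$-2u_y$&$-p^2$\\
\eqref{e3}&$x\leftrightarrow y$&$-y$&$2x$&$-u_x$&$p+y$\\
\eqref{e4}&none&$0$&$0$&$-1$&$1$\\\hline
\end{tabular}\vspace{3pt}
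\caption{The reduced equations in the form~\eqref{class}}\label{tab}
\end{table}

\subsection{Characteristic form}

As is customary for the Gibbons--Tsarev equation~\cite{GT,BBKM}, we introduce the characteristic velocities $p$, $q$:
\begin{gather*}
p+q=u_x+\alpha,\qquad pq=-(u_y+\beta),\\
d=p-q,\qquad Z_1=D_y+pD_x,\qquad Z_2=D_y+qD_x.
\end{gather*}
We adjoin $d$ to every covering. This does not affect the statements: the constant $\lambda$ of a scalar operator is unique, so it is fixed by $d\mapsto-d$.

Put $A=Z_2p$ and $B=Z_1q$. Differentiating $p+q$ and $pq$ and using~\eqref{class}, we get
\begin{align*}
A+B&=f_0:=D_y\alpha-D_x\beta,\\
qA+pB&=f_1:=-f-D_y\beta-(p+q)D_x\beta-pq\,D_x\alpha.
\end{align*}
Here $f_0$ and $f_1$ are polynomials in $x,y,u,p,q$, and $F=(f_1-pf_0)|_{q=p}$. Thus $A=(pf_0-f_1)/d$ and $B=(f_1-qf_0)/d$ belong to the ring $\cP=\CC[x,y,u,p,q,d^{-1}]$. Moreover $[Z_1,Z_2]=(B-A)D_x$, so~\eqref{comm} holds with
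\[
\kappa_1=\kappa_2=\kappa=(B-A)/d.
\]

Let $p_k=Z_1^kp$ and $q_k=Z_2^kq$ for $k\geq0$. Since $Z_1-Z_2=dD_x$, we have $p_k=d^kD_x^kp$ and $q_k=(-d)^kD_x^kq$ up to terms of lower order. Hence these functions and $x,y,u$ are independent coordinates, and we take
\[
\cF=\CC(x,y,u,p,q,p_1,q_1,p_2,q_2,\dots).
\]
We expand elements of $\cF$ in powers of $d$ by substituting $q=p-d$ and keeping the other coordinates fixed. Poles and the symbol $O(d^k)$ refer to this expansion. Thus
\begin{equation}\label{AB}
A=-\frac Fd+O(1),\qquad B=\frac Fd+O(1),\qquad\kappa=\frac{2F}{d^2}+O(d^{-1}).
\end{equation}

\subsection{Laplace invariants}

Both $\ell$ and $\ell^*$ have the form
\begin{equation}\label{L}
L=D_y^2+(p+q)D_xD_y+pq\,D_x^2+e_1D_x+e_2D_y+e_0,
\end{equation}
where the $e_i$ are polynomials in $x$, $y$, $u$ and the derivatives of $u$.

\begin{proposition}\label{laplace}
Every operator~\eqref{L} is nonterminating.
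\end{proposition}

\begin{proof}
We restrict $L$ to a solution on which the equation changes type. The discriminant $\Delta=d^2$ is a polynomial in $x,y,u,u_x,u_y$. Let $Z=D_y+\frac12(p+q)D_x$. From $p_1=A+dD_xp$ and $q_1=B-dD_xq$ we obtain
\[
Z\Delta=d\,(p_1-B+A-q_1)=-2\kappa\Delta+\Delta\,D_x(p+q).
\]
The function $\kappa\Delta=2f_1-(p+q)f_0$ is also such a polynomial, and it equals $2F$ when $\Delta=0$.

By the Cauchy--Kovalevskaya theorem there is an analytic solution near a point at which $\Delta=0$ and $F\ne0$. At this point $Z\Delta=-4F\neq0$, so $\Delta$ and some function $\xi$ are local coordinates. In this proof only, we restrict all functions to this solution and expand them in $\CC((\xi))((d))$.

Since $Z_{1,2}=Z\pm\frac12dD_x$, we have $Z_i\xi=O(1)$ and $Z_id=-2F/d+O(1)$. So each $Z_i$ raises the order of a pole by at most two. For $\epsilon=F/d^2$ we have
\[
Z_i\epsilon=4\epsilon^2+O(d^{-3}),\qquad\kappa=2\epsilon+O(d^{-1}).
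\]
Further, $L=Z_1Z_2+(e_1-B)D_x+e_2D_y+e_0$, where $D_x=(Z_1-Z_2)/d$ and $D_y=(pZ_2-qZ_1)/d$. Hence the leading terms of $a$, $b$ and $h$ are $-\epsilon$, $\epsilon$ and $-5\epsilon^2$.

By~\eqref{comm}, the Laplace sequence obeys
\begin{gather*}
a_{n+1}=a_n-h_n^{-1}Z_2h_n-\kappa,\qquad b_{n+1}=b_n+\kappa,\\
h_{n+1}=h_n+Z_1a_{n+1}-Z_2b_n+\kappa(a_{n+1}-b_n).
\end{gather*}
We claim that the leading terms of $a_n$, $b_n$, $h_n$ are
\[
-(10n+1)\epsilon,\qquad(2n+1)\epsilon,\qquad-(6n+1)(6n+5)\epsilon^2.
\]
If this holds for $n$, then $h_n^{-1}Z_2h_n=8\epsilon+O(d^{-1})$, which gives the claim for $a_{n+1}$ and $b_{n+1}$. It also gives $h_{n+1}-h_n=-72(n+1)\epsilon^2+O(d^{-3})$, as required.

By induction, each $h_n\in\cF$ has a well-defined nonzero restriction to the solution, and so $h_n\neq0$. The second sequence is obtained by interchanging $p$ and $q$.
\end{proof}

The factor $(6n+1)(6n+5)$ is that of the classical Tricomi equation, which is the linearization of~\eqref{e4} at $u=-y^2/2$.

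\subsection{Characteristic integrals}

Suppose that $G=e\,d^{-n}+O(d^{1-n})$ does not depend on $q_1,q_2,\dots$, and that $e$ does not involve $d$. Since $Z_1d=p_1-B$, formulas~\eqref{AB} give
\begin{equation}\label{grow}
(Z_1+\kappa)G=(n+2)Fe\,d^{-n-2}+O(d^{-n-1}).
\end{equation}
By~\eqref{comm}, $Z_2p_{k+1}=(Z_1+\kappa)Z_2p_k-\kappa p_{k+1}$. Hence $Z_2p_k\in\cP[p_1,\dots,p_k]$ and
\begin{equation}\label{odd}
Z_2p_k=-(2k+1)!!\,F^{k+1}d^{-2k-1}+O(d^{-2k}).
\end{equation}
The rest of the argument uses the fact that these poles have distinct odd orders.

\begin{proposition}\label{poles}
Let $G\in\cF$, $N\in\mathbb Z$ and $G'=(Z_2+N\kappa)G$.
\begin{enumerate}
\item[(i)] If $G'$ does not depend on the $q_j$ with $j>l$, where $l\ge0$, then $G$ does not depend on the $q_j$ with $j\ge l$.
\item[(ii)] Let $G$ be independent of all the $q_j$, $j\geq0$. If $p_k$, $k\geq1$, is its highest argument, then $G'$ has a pole of order exactly $2k+1$, with leading coefficient $-(2k+1)!!\,F^{k+1}\partial G/\partial p_k$. If $G$ is a function of $x,y,u,p$, the order of the pole is at most two.
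\end{enumerate}
\end{proposition}

\begin{proof}
The function $\kappa$ and the $Z_2$-derivatives of $x,y,u$ and of the $p_k$ do not involve $q_1,q_2,\dots$, whereas $Z_2q_j=q_{j+1}$. So if $j$ is the largest index such that $G$ depends on $q_j$, then $G'$ contains $q_{j+1}$ with the coefficient $\partial G/\partial q_j$. This proves~(i).

In~(ii) the partial derivatives of $G$ do not involve $d$, and $Z_2x$, $Z_2y$, $Z_2u$ have no pole. It remains to apply the chain rule and~\eqref{odd}.
\end{proof}

\begin{proposition}\label{nointegral}
Let $z$ be a $Z_1$-finite element of a covering.
\begin{enumerate}
\item[(i)] If $Z_2z=\nu z$, where $\nu\in\cP$ has a pole of order exactly two, then $z=0$.
\item[(ii)] If $(Z_2+N\kappa)z\in\cF$ for an integer $N\neq0$, then $z\in\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $z\ne0$. Put $\sigma_1=Z_1z/z$ and $\sigma_{k+1}=Z_1\sigma_k$. By~\eqref{comm},
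\begin{equation}\label{sigma}
Z_2\sigma_1=(Z_1+\kappa)\nu-\kappa\sigma_1,\qquad
Z_2\sigma_{k+1}=(Z_1+\kappa)Z_2\sigma_k-\kappa\sigma_{k+1}.
\end{equation}
Treat the $\sigma_k$ as indeterminates, and use~\eqref{sigma} to define $Z_2$ on $\cF[\sigma_1,\sigma_2,\dots]$. Substitution of the actual values commutes with $Z_2$. By induction, $Z_2\sigma_k+k\kappa\sigma_k$ is an affine function of $\sigma_1,\dots,\sigma_{k-1}$ with coefficients in $\cP[p_1,p_2,\dots]$. By~\eqref{grow}, $Z_2\sigma_k$ has a pole of order exactly $2k+2$.

Since $z$ is $Z_1$-finite, the actual $\sigma_k$ satisfy a nonzero polynomial relation over $\cF$. Order the monomials lexicographically, with $\sigma_1<\sigma_2<\cdots$. Choose a relation $G$ whose leading monomial $\prod\sigma_k^{n_k}$ is the least possible and has coefficient $1$. Put $N=\sum kn_k$. Then $(Z_2+N\kappa)G$ is a relation containing only smaller monomials, so it vanishes identically.

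As in Proposition~\ref{poles}(i), $G$ does not depend on any $q_j$, $j\ge0$. The poles of $Z_2p_1,Z_2\sigma_1,Z_2p_2,Z_2\sigma_2,\dots$ have the distinct orders $3,4,5,6,\dots$, and $G$ depends on at least one $\sigma_k$. By the chain rule, $(Z_2+N\kappa)G$ has a pole of order at least four. This is a contradiction.

(ii) The derivations extend to the ring $\cK\otimes_\cF\cK$, which is reduced because the characteristic is zero. They preserve each minimal prime ideal $\mathfrak p$. Indeed, if $v\in\mathfrak p$, then $vw=0$ for some $w\notin\mathfrak p$, and so $w^2Z_iv=0$. Hence the residue field at $\mathfrak p$ is a covering.

In this field the image of $z\otimes1-1\otimes z$ is $Z_1$-finite and is killed by $Z_2+N\kappa$. By~(i) it is zero. This holds for all $\mathfrak p$, so $z\otimes1=1\otimes z$, which means that $z\in\cF$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}

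Let $L$ be any operator~\eqref{L}, and suppose that it has a nonscalar recursion operator. By Proposition~\ref{laplace} and Theorem~\ref{crit}, a finite-dimensional covering contains $r_1$ with $Z_2r_1=0$ and $z=Z_1r_1\ne0$. Then $z$ is $Z_1$-finite, and $Z_2z=-\kappa z$ by~\eqref{comm}. This contradicts Proposition~\ref{nointegral}(i).\qed

\section{Hamiltonian and symplectic operators}\label{sec:ham}

\subsection{Weights}

Assign the weights
\[
|d^{-1}|=1,\qquad|p_k|=|q_k|=2k-1\quad(k\geq1),
\]
and give functions of $x,y,u,p$ the weight zero. Let $W_n$ be the set of elements of $\cF$ whose expansions in $d$ consist of monomials in these variables of weight at most $n$. In formulas, $W_n$ stands for an unspecified element of this set. Such an element has a pole of order at most $n$.

By~\eqref{AB} and~\eqref{comm}, $Z_iW_n\subset W_{n+2}$. The derivative of a function of $x,y,u,p$ lies in $W_1$. So these functions, $F$ included, behave as constants when terms of highest weight are computed.

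From now on $a,b,c,h$ refer to $L=\ell$. One has
\begin{multline*}
\ell=Z_1Z_2-BD_x+u_{xy}D_x-u_{xx}D_y-f_{u_x}D_x-f_{u_y}D_y\\
+\alpha_uu_{xy}-\beta_uu_{xx}-f_u.
\end{multline*}
Up to a combination of $D_x$ and $D_y$ with coefficients in $\CC[x,y,u,p,q]$, the operator $u_{xy}D_x-u_{xx}D_y$ equals $-q_xZ_1-p_xZ_2$. Here $p_x=(p_1-A)/d$ and $q_x=(B-q_1)/d$. Consequently,
\begin{equation}\label{ab}
a=\frac{q_1-2B+a^\circ}{d},\qquad b=\frac{-p_1+b^\circ}{d},\qquad c\in W_2,
\end{equation}
with $a^\circ,b^\circ\in\CC[x,y,u,p,q]$.

The functions $a$, $b$, $c$ and $Z_1q_1=Z_2B+\kappa(B-q_1)$ do not depend on $q_2,q_3,\dots$. Hence neither do $h$ and $Z_1h$. Also $h\in W_4$.

Finally, $p_x=Z_1d/d+\kappa$ and $q_x=Z_2d/d+\kappa$. Thus $Z_i^*=-d^{-1}(Z_i+\kappa)\circ d$, and
\begin{equation}\label{adjoint}
d\circ\ell^*\circ d^{-1}=(Z_2+\kappa-a)(Z_1+\kappa-b)-h.
\end{equation}

\subsection{The obstruction}

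\begin{proposition}\label{obstr}
There is no nonzero $R\in\cK((Z_1^{-1}))$ with $Z_1$-finite coefficients such that $\ell^*(R\varphi)=0$ in $\hM_\ell$.
\end{proposition}

\begin{proof}
Suppose that $R$ exists. Put $S=(Z_1+\kappa-b)\circ d\circ R=gZ_1^n+\cdots$, with $g\ne0$. The coefficients of $S$ are $Z_1$-finite. By~\eqref{adjoint}, the element $\chi=S\varphi$ satisfies
\begin{equation}\label{chi}
(Z_2+\kappa-a)\chi=h\,(Z_1+\kappa-b)^{-1}\chi.
\end{equation}
We examine the three highest coefficients of this equation.

\emph{Step 1: the order.} The coefficient of $Z_1^n$ gives $Z_2g=(2a+(n-1)\kappa)g$. Since $Z_2d=A-q_1$, the function $z=gd^2$ satisfies $Z_2z=\nu z$ with
\[
\nu=\frac{2A-4B+2a^\circ}{d}+(n-1)\kappa=\frac{2(n-4)F}{d^2}+O(d^{-1}),\qquad\nu\in\cP.
\]
By Proposition~\ref{nointegral}(i), $n=4$.

The function $\sigma=Z_1z/z$ satisfies $(Z_2+\kappa)\sigma=(Z_1+\kappa)\nu$, so $\sigma\in\cF$ by Proposition~\ref{nointegral}(ii). The right-hand side does not depend on $q_1,q_2,\dots$. By~\eqref{grow} it is $O(d^{-3})$, and its coefficient of $d^{-3}$ depends only on $x,y,u,p$. Proposition~\ref{poles} now shows that $\sigma$ is an affine function of $p_1$ over $\CC(x,y,u,p)$. In particular, $\sigma\in W_1$.

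\emph{Step 2: the next two coefficients.} Adjoin $\gamma=\sqrt g$, and replace $\varphi$ by $\gamma\varphi$ and $\chi$ by $\gamma^{-1}\chi$. The equations $(Z_1+b)(Z_2+a)\varphi=h\varphi$ and~\eqref{chi} keep their form, with $a$ and $b$ replaced by
\[
\tilde a=a-\frac{Z_2\gamma}\gamma=-\frac32\kappa,\qquad
\tilde b=b+\frac{p_1-B}d-\frac\sigma2=-\frac\kappa2+W_1.
\]
The function $\tilde b$ does not depend on $q_1,q_2,\dots$. Now
\[
\chi=(Z_1^4+t_1Z_1^3+t_2Z_1^2+\cdots)\varphi,
\]
with $Z_1$-finite $t_i$.

Define functions $\kappa^{(0)}=\kappa$ and $\kappa^{(j+1)}=Z_1\kappa^{(j)}+\kappa\kappa^{(j)}$. With the new coefficients, the recurrence~\eqref{N} gives, for $k\ge0$,
\[
N_k=\sum_{j=0}^k\left(\frac32\binom kj-\binom k{j+1}\right)\kappa^{(j)}Z_1^{k-j}
+(Z_1+\kappa)^k(Z_1+\tilde b)^{-1}h.
\]
Modulo terms of order at most one, this yields
\begin{align*}
N_4&=-\tfrac52\kappa Z_1^4+hZ_1^3+\bigl(5\kappa^{(2)}+3Z_1(h)+(4\kappa-\tilde b)h\bigr)Z_1^2,\\
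N_3&=-\tfrac32\kappa Z_1^3+\bigl(\tfrac32\kappa^{(1)}+h\bigr)Z_1^2,\qquad
N_2=-\tfrac12\kappa Z_1^2.
\end{align*}
To the same accuracy, Equation~\eqref{chi} reads
\begin{multline*}
Z_2(t_1)Z_1^3+Z_2(t_2)Z_1^2+N_4+t_1N_3+t_2N_2\\
=-\tfrac52\kappa\,(Z_1^4+t_1Z_1^3+t_2Z_1^2)+hZ_1^3+h\,(t_1+\tilde b-\kappa)Z_1^2.
\end{multline*}
The coefficient of $Z_1^3$ gives $(Z_2+\kappa)t_1=0$, so $t_1=0$ by Proposition~\ref{nointegral}(i). The coefficient of $Z_1^2$ then gives
\begin{equation}\label{t2}
(Z_2+2\kappa)t_2=-5\kappa^{(2)}-3(Z_1+2\kappa)h+(2\tilde b+\kappa)h.
\end{equation}
By Proposition~\ref{nointegral}(ii), $t_2\in\cF$. The last term of~\eqref{t2} lies in $W_5$.

\emph{Step 3: a pole of even order.} Put $t=t_2-t^*$, where
\[
t^*=\frac{6p_2}{d}-\frac{6p_1^2}{d^2}+\frac{10Fp_1}{d^3}.
\]
Substituting formulas~\eqref{A1}--\eqref{A3} of the Appendix into~\eqref{t2}, we find
\begin{equation}\label{final}
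(Z_2+2\kappa)t=-\frac{96F^3}{d^6}+\frac{14F^2p_1}{d^5}+\frac{6Fp_1^2}{d^4}-\frac{10Fp_2}{d^3}+W_5.
\end{equation}
The right-hand side does not depend on $q_2,q_3,\dots$. By Proposition~\ref{poles}(i), $t$ does not depend on $q_1,q_2,\dots$. Hence $\partial t/\partial q$ is the coefficient of $q_1$ in~\eqref{final}, and it lies in $W_4$.

Let $\bar t$ be the coefficient of $d^0$ in the expansion of $t$. Termwise integration shows that $t-\bar t\in W_3$, so $(Z_2+2\kappa)(t-\bar t)\in W_5$. Therefore
\[
(Z_2+2\kappa)\bar t=-96F^3d^{-6}+O(d^{-5}).
\]
But $\bar t$ is independent of all the $q_j$, $j\geq0$. By Proposition~\ref{poles}(ii), the order of the pole on the left is either odd or at most two. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}

By Propositions~\ref{embed}--\ref{laplace}, a nontrivial operator from $\ell$ to $\ell^*$ gives a series $R$ of the kind excluded by Proposition~\ref{obstr}.

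Let $\psi$ be the generator of $\hM_{\ell^*}$. A nontrivial operator from $\ell^*$ to $\ell$ gives $R\ne0$ with $Z_1$-finite coefficients such that $\ell(R\psi)=0$. Then $Z_2(R\psi)=N_0R\psi$, where the $N_k$ are those of $\ell$. By~\eqref{comm} and~\eqref{N}, $Z_2(Z_1^kR\psi)=N_kR\psi$ for all $k\in\mathbb Z$. So $P\varphi\mapsto PR\psi$ is an isomorphism of $\cD$-modules $\hM_\ell\to\hM_{\ell^*}$. It follows that $\ell^*(R^{-1}\varphi)=0$, which again contradicts Proposition~\ref{obstr}.\qed

\section{Discussion}\label{sec:disc}

The condition $F\not\equiv0$ cannot be dropped. The stationary reduction $u_{yy}+u_xu_{xy}-u_yu_{xx}=0$ of the Pavlov equation has $F\equiv0$, and it inherits the operator of~\cite{Mor12}:
\[
D_x\psi=u_xD_x\varphi+D_y\varphi-u_{xx}\varphi,\qquad D_y\psi=u_yD_x\varphi-u_{xy}\varphi.
\]
This operator is not scalar. Indeed, $D_x(\psi-\lambda\varphi)$ is a nonzero element of the free $\cK[D_x]$-module $\cM_\ell$, so it is not trivial.

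When $F\not\equiv0$, a three-dimensional operator may still survive as a map between different linear equations. Take Equation~\eqref{e3} in the form~\eqref{class}, and put $\ell_\mu=\ell-\mu D_x$ for $\mu\in\CC$. Restricting the operator of~\cite{Mor12} to eigenfunctions of the reducing symmetry gives
\begin{align*}
D_x\psi&=u_xD_x\varphi+D_y\varphi-u_{xx}\varphi,\\
D_y\psi&=(u_y+2x)D_x\varphi+yD_y\varphi+(\mu-3-u_{xy})\varphi.
\end{align*}
Cross-differentiation yields $\ell_\mu\varphi=0$, and substitution yields $\ell_{\mu-1}\psi=0$. So the operator shifts the parameter $\mu$. Each $\ell_\mu$ has the form~\eqref{L}, so by Section~\ref{sec:rec} none of them has a nonscalar recursion operator of its own.

\begin{remark}
In~\cite{BKMV15} a recursion operator is a B\"acklund transformation of the tangent covering, and linearity is not required. Because Theorem~\ref{main} allows coefficients in any covering, it also handles nonlinear transformations with finitely many pseudopotentials.

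Let $\mathcal R$ be a finite-dimensional covering of the field obtained by adjoining to $\cK$ a generic solution $\varphi$ of $\ell\varphi=0$. Assume that the constants of $\mathcal R$ lie in $\cK$, and let $\psi\in\mathcal R$ satisfy $\ell\psi=0$. The module of K\"ahler differentials of $\mathcal R$ over $\cK$ contains $\cM_\ell=\mathcal R[D_x,D_y]\,\delta\varphi$ with finite codimension. Hence $\delta\psi$ is a recursion operator in the covering $\mathcal R$, and $\delta(\psi-\lambda\varphi)$ is trivial for some constant $\lambda$. Thus $\psi-\lambda\varphi$ and all its derivatives generate an extension of $\cK$ of finite transcendence degree.
\end{remark}

\begin{remark}
The finiteness of the number of pseudopotentials is essential. The triangular system~\eqref{triang} can always be solved by adjoining new nonlocal variables, so formal recursion operators exist in a suitable covering. Theorem~\ref{main} says that none of the nonscalar ones comes from a system~\eqref{guthrie}.
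\end{remark}

Equations~\eqref{e1}--\eqref{e4} therefore have Lax coverings, infinitely many nonlocal conservation laws and a Witt algebra of nonlocal symmetries, while no recursion operator generates these hierarchies. We do not know whether the same holds for non-homogeneous Lax-integrable systems of hydrodynamic type with more components~\cite{OS}.

\section{Appendix: Terms of highest weight}

The equalities below hold modulo terms of lower weight. From~\eqref{AB} we get $\kappa=2Fd^{-2}$ and
\[
(Z_1+\kappa)d^{-n}=(n+2)Fd^{-n-2}-np_1d^{-n-1},\qquad
Z_2d^{-n}=nFd^{-n-2}+nq_1d^{-n-1}.
\]
Relation~\eqref{comm} then gives
\begin{gather*}
Z_1q_1=3F^2d^{-3}-Fq_1d^{-2},\qquad Z_2p_1=-3F^2d^{-3}-Fp_1d^{-2},\\
Z_2p_2=-15F^3d^{-5}+5F^2p_1d^{-4}+2Fp_1^2d^{-3}-3Fp_2d^{-2}.
\end{gather*}
By~\eqref{ab}, $a=q_1d^{-1}-2Fd^{-2}$ and $b=-p_1d^{-1}$. Hence
\begin{gather*}
Z_1a=-p_1q_1d^{-2}+4Fp_1d^{-3}-F^2d^{-4},\qquad ab=-p_1q_1d^{-2}+2Fp_1d^{-3},\\
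h=-2p_1q_1d^{-2}+6Fp_1d^{-3}-F^2d^{-4}.
\end{gather*}
Also $\kappa^{(1)}=8F^2d^{-4}-4Fp_1d^{-3}$. Put $T=6p_2d^{-2}-12p_1^2d^{-3}+30Fp_1d^{-4}$. Then, modulo $W_5$,
\begin{align}
\kappa^{(2)}&=\frac{48F^3}{d^6}-\frac{52F^2p_1}{d^5}+\frac{12Fp_1^2}{d^4}-\frac{4Fp_2}{d^3},\label{A1}\\
(Z_1+2\kappa)h&=-\frac{q_1T}3-\frac{8F^3}{d^6}+\frac{40F^2p_1}{d^5}-\frac{18Fp_1^2}{d^4}+\frac{6Fp_2}{d^3},\label{A2}\\
(Z_2+2\kappa)t^*&=q_1T-\frac{120F^3}{d^6}+\frac{126F^2p_1}{d^5}-\frac{12Fp_1^2}{d^4}+\frac{12Fp_2}{d^3}.\label{A3}
\end{align}
The terms with $q_1$ cancel in~\eqref{final}, and the coefficient of $F^3d^{-6}$ is $-240+24+120=-96$.

For the Gibbons--Tsarev equation all these formulas are exact, and the right-hand side of~\eqref{final} equals
\[
(Z_2+2\kappa)(6p_1p_2+p_1^4)-2\kappa^{(2)}.
\]
If $Z_2r=0$ and $\sigma=Z_1^2r/Z_1r$, then by~\eqref{sigma} the Schwarzian derivative $\{r\}=Z_1\sigma-\frac12\sigma^2$ satisfies $(Z_2+2\kappa)\{r\}=-\kappa^{(2)}$. So Equation~\eqref{t2} is solved by $t_2=t^*+6p_1p_2+p_1^4+2\{r\}$. The obstruction of Section~\ref{sec:ham} is thus the Schwarzian derivative of a characteristic coordinate, which lies in no finite-dimensional covering.

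\end{document}
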